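\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title[A short proof of quantitative nonembeddability]{A short proof of the quantitative nonembeddability of groups of polynomial growth into uniformly convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Lafforgue and Naor on the Heisenberg group, Ryoo showed that any embedding of a ball of radius $r$ into a $q$-uniformly convex Banach space has distortion at least of order $(\log r)^{1/q}$, both in nonabelian simply connected nilpotent Lie groups and in finitely generated groups of polynomial growth that are not virtually abelian. Both works rely on vector-valued Littlewood--Paley--Stein theory. We give an elementary proof. We minimize the horizontal energy over convex hulls of central translates of a function, and apply the inequality that defines uniform convexity once at each scale. The argument works directly on discrete groups. It also yields the discrete and continuous ``vertical versus horizontal inequalities'' for the full range of exponents, with smaller constants.
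\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group of polynomial growth that is nonabelian at large scales admits no bilipschitz embedding into a uniformly convex Banach space. This goes back to the differentiation argument of Pansu and Semmes \cite{Pan,Sem}, extended to infinite-dimensional targets in \cite{CK,LeeN}. The rate at which the distortion of balls must grow was determined by Lafforgue and Naor \cite{LN} for the Heisenberg group and by Ryoo \cite{Ryoo} in general. Our purpose is to derive this rate directly from the definition of uniform convexity.

We first fix notation. Throughout, $q\in[2,\infty)$ and $X\neq\{0\}$ is a \emph{$q$-uniformly convex} Banach space. That is, there is a constant $K$ such that
\begin{equation}\label{eq:uc}
\|x\|_X^q+\frac{\|y\|_X^q}{K^q}\le\frac{\|x+y\|_X^q+\|x-y\|_X^q}{2},\qquad x,y\in X.
\end{equation}
The least such constant is denoted by $K_q(X)$, and $x=0$ shows that $K_q(X)\ge1$. For a metric space $(\mathcal M,d)$, the \emph{distortion} $c_X(\mathcal M)$ is the infimum of the $D\ge 1$ for which some $f:\mathcal M\to X$ satisfies $d(x,y)\le\|f(x)-f(y)\|_X\le Dd(x,y)$ on $\mathcal M$. Distances on groups are left-invariant, $e$ is the identity element, and $B_r$ is the closed ball of radius $r$ about $e$. The proofs also cover open balls. We write $R_gf(x)\coloneqq f(xg)$ for right translation.

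The two statements that we reprove are Theorems 1 and 3 of \cite{Ryoo}.\footnote{We write $P\lesssim Q$ or $Q\gtrsim P$ if $P\le CQ$ with $C$ an absolute constant, and $P\asymp Q$ if $P\lesssim Q\lesssim P$. Subscripts list the data on which $C$ may depend. A group in a subscript includes its distance. No implied constant depends on $p$, $q$ or $X$.}

\begin{theorem}\label{thm:lie}
If $G$ is a nonabelian simply connected nilpotent Lie group with a left-invariant Riemannian distance $d_G$, then its balls satisfy
\[
c_X(B_r)\gtrsim_G\frac{(\log r)^{1/q}}{K_q(X)},\qquad r\ge2.
\]
\end{theorem}

\begin{theorem}\label{thm:fg}
Suppose that $\Gamma$ is generated by a finite symmetric set $S$, has polynomial growth, and is not virtually abelian. Then the balls of the word distance $d_W$ satisfy
\[
c_X(B_n)\gtrsim_\Gamma\frac{(\log n)^{1/q}}{K_q(X)},\qquad n\ge2.
\]
\end{theorem}

Assouad's embedding \cite{Ass} shows that both rates are attained for $X=L^p$, $1<p<\infty$, with $q=\max\{p,2\}$; see \cite[Corollaries 5 and 6]{Ryoo}.

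Before \cite{LN}, Austin, Naor, and Tessera \cite{ANT} had treated the Heisenberg group. They obtained the sharp rate in Hilbert space by representation theory, and the rate $(\log n/\log\log n)^{1/q}$ in general. For other nilpotent groups, Li \cite{Li} obtained a lower bound by some power of $\log n$, and Gartland \cite{Gar} obtained explicit powers for a class of Carnot groups. To our knowledge, all earlier proofs of the sharp rate for general $X$ use Littlewood--Paley--Stein theory.

\bigskip
\noindent{\bf Roadmap.} Subsection \ref{subsec:vh} states the vertical versus horizontal inequalities, Theorems \ref{thm:discrete} and \ref{thm:continuous}, and subsection \ref{subsec:method} describes the method and its sources. Section \ref{sec:core} proves an inequality between two seminorms, Theorem \ref{thm:core}, and deduces Theorem \ref{thm:continuous}. Section \ref{sec:discrete} proves Theorem \ref{thm:discrete}, and Section \ref{sec:distortion} proves Theorems \ref{thm:lie} and \ref{thm:fg} together. A reader interested only in Theorems \ref{thm:lie} and \ref{thm:fg} needs just Theorem \ref{thm:core}, Lemmas \ref{lem:global} and \ref{lem:groups}, and Section \ref{sec:distortion}. We do not treat the Dorronsoro theorem of \cite{Ryoo}, which is independent of these results.

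\subsection{Vertical versus horizontal inequalities}\label{subsec:vh}

In \cite{LN,Ryoo} the distortion bounds are consequences of stronger functional inequalities, and we recover these as well. For $p\in(1,q]$, set
\[
K_{p,q}(X)\coloneqq\max\left\{(p-1)^{-1/2},K_q(X)\right\}.
\]
This equals $K_q(X)$ for $p\ge2$. It never exceeds the constant $\max\{(p-1)^{(1/q)-1},K_q(X)\}$ that appears in \cite{Ryoo}, so the next statement contains \cite[Theorem 7]{Ryoo}.

\begin{theorem}\label{thm:discrete}
For $\Gamma$ as in Theorem \ref{thm:fg}, there are $v\in\Gamma$ and integers $s\ge2$, $c\ge1$ such that $d_W(v^k,e)\asymp_\Gamma k^{1/s}$ for $k\in\N$, and such that for all $p\in(1,q]$, $n\in\N$ and $f:\Gamma\to X$,
\[
\left(\sum_{k=1}^{n^s}\frac{1}{k^{1+q/s}}\Bigg(\sum_{x\in B_n}\|f(xv^k)-f(x)\|_X^p\Bigg)^{q/p}\right)^{1/q}
\lesssim_\Gamma K_{p,q}(X)\Bigg(\sum_{x\in B_{cn}}\sum_{a\in S}\|f(xa)-f(x)\|_X^p\Bigg)^{1/p}.
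\]
\end{theorem}

For the continuous version, let $G$ be any connected Lie group, with Lie algebra $\mathfrak g$ and right-invariant Haar measure $\mu$. Take linearly independent left-invariant vector fields $V_1,\dots,V_\nu$ that generate $\mathfrak g$. Let $d_G$ be the Carnot--Carath\'eodory distance for which they are orthonormal, and put $\nabla f\coloneqq(V_1f,\dots,V_\nu f)$. As in \cite{Ryoo}, the \emph{Cheeger energy} of $f\in L^p(G;X)$ is
\[
\|f\|_{\dot{Ch}^{1,p}_0}\coloneqq\inf\left\{\liminf_{j\to\infty}\|\nabla f_j\|_{L^p(G;\ell_2^\nu(X))}:\ f_j\in C_c^\infty(G;X),\ f_j\to f\text{ in }L^p(G;X)\right\}.
\]

\begin{theorem}\label{thm:continuous}
Let $w$ lie in the center of $\mathfrak g$, and suppose that $d_G(\exp(tw),e)\le t^{1/\rho}$ for all $t>0$, where $\rho>1$. Then for all $p\in(1,q]$ and $f\in L^p(G;X)$,
\[
\left(\int_0^\infty\left(\frac{\|R_{\exp(tw)}f-f\|_{L^p(G;X)}}{t^{1/\rho}}\right)^q\frac{dt}{t}\right)^{1/q}
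\lesssim\left(\rho+\frac1{\rho-1}\right)^{1/q}K_{p,q}(X)\,\|f\|_{\dot{Ch}^{1,p}_0}.
\]
\end{theorem}

The general inequality of \cite[Section 2]{Ryoo} has the factor $\rho+\frac1{\rho-1}$ without the exponent $1/q$. Theorem 10 of \cite{Ryoo} concerns a central direction with $d_G(\exp(tw),e)\le\min\{t^{1/r'},t^{1/s'}\}$, for integers $1\le r'\le s'$ with $s'\ge2$. It follows from Theorem \ref{thm:continuous} by taking $\rho=s'$ and, if $r'\ge2$, also $\rho=r'$.

\subsection{The method and its sources}\label{subsec:method}

The proof in \cite{Ryoo}, following \cite{LN}, runs a semigroup along the center of a Lie group. Hardy's inequalities reduce the problem to a vector-valued Littlewood--Paley--Stein inequality \cite{MTX,HN}, which rests on Rota's dilation theorem and Pisier's martingale inequality \cite{Pis}. Finitely generated groups are then reached through the Malcev completion and a partition of unity. None of these steps is needed here.

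Instead, we consider the least horizontal energy $m(t)$ of a convex combination of the central translates of $f$ up to time $t$. By uniform convexity, a near-minimizer is almost invariant under further translation unless $m$ drops. The drop of $m$ near scale $t$ therefore controls the second differences of $f$ at that scale. Since $m$ is monotone, the drops add up to at most a multiple of the energy of $f$.

The individual devices have precedents. Near-minimizers of a uniformly convex norm on the convex hull of an orbit go back to Birkhoff's proof of the mean ergodic theorem \cite{Bir}; see \cite{AR} for quantitative forms. The passage from second to first differences is Marchaud's \cite{Mar}, and Ditzian and Prymak \cite{DP} apply inequalities like \eqref{eq:uc} directly to moduli of smoothness. Telescoping \eqref{eq:uc} over scales is the idea of \cite{Pis}.

The closest earlier argument is that of \cite{ANT}, which telescopes ergodic averages along the center and also arrives at a main term and two error terms. There the errors are estimated by the Lipschitz constant. This forces the ratio between successive scales to grow, and costs the factor $\log\log n$. Here the errors are estimated by the very quantity that we want to bound. They can then be absorbed, and a fixed ratio suffices. The cutoff arguments of Sections \ref{sec:discrete} and \ref{sec:distortion} are the standard ones from \cite{ANT,LN,Ryoo}.

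\section{Proof of Theorem \ref{thm:continuous}: convex hulls of translates}\label{sec:core}

All of our results come from the following statement. In the applications, $\|\cdot\|$ is an $L^p$ norm, $N$ is the norm of a horizontal gradient, and $T_u$ is a central translation.

\begin{theorem}\label{thm:core}
Let $\T$ be $\Z$ or $\R$, and let $\rho>1$ and $K>0$. Let $(T_u)_{u\in\T}$ be a linear action of $\T$ on a real vector space $E$ that preserves two seminorms $\|\cdot\|$ and $N$. Write $\Delta_u\coloneqq T_u-I$, and assume that for all $g,h\in E$ and $0\le u\in\T$,
\begin{gather}
N(g)^q+\frac{N(h)^q}{K^q}\le\frac{N(g+h)^q+N(g-h)^q}{2},\label{eq:convex}\\
\|\Delta_uh\|\le u^{1/\rho}N(h).\label{eq:holder}
\end{gather}
Fix $f\in E$, and put $\omega(t)\coloneqq\sup\{\|\Delta_uf\|:u\in\T\cap[0,t]\}$ for real $t>0$. If $\omega(t)=O(t)$ as $t\to0$, which is automatic for $\T=\Z$, then
\begin{equation}\label{eq:core}
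W\coloneqq\left(\int_0^\infty\left(\frac{\omega(t)}{t^{1/\rho}}\right)^q\frac{dt}{t}\right)^{1/q}\le9\left(\rho+\frac1{\rho-1}\right)^{1/q}K\,N(f).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:continuous} assuming Theorem \ref{thm:core}]
By Fatou's lemma it suffices to treat $f\in E\coloneqq C_c^\infty(G;X)$, with $\|\nabla f\|_{L^p(G;\ell_2^\nu(X))}$ in place of the Cheeger energy. Take $\T=\R$ and
\[
\|h\|=\|h\|_{L^p(G;X)},\qquad N(h)=\|\nabla h\|_{L^p(G;\ell_2^\nu(X))},\qquad T_u=R_{\exp(uw)}.
\]
Since $\mu$ is right-invariant and $\exp(uw)$ is central, $T_u$ preserves both seminorms. Two applications of Lemma \ref{lem:bochner} in the appendix, first to $\ell_2^\nu(X)$ and then to $L^p$, give \eqref{eq:convex} with $K=4K_{p,q}(X)$.

If $\gamma:[0,1]\to G$ is a piecewise smooth path from $e$ to $g$ with $\dot\gamma=\sum_i\alpha_iV_i$, then
\[
h(xg)-h(x)=\int_0^1\sum_i\alpha_i(\tau)\,V_ih(x\gamma(\tau))\,d\tau.
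\]
The Cauchy--Schwarz and Minkowski inequalities bound the $L^p$ norm of the right-hand side by $N(h)$ times the length of $\gamma$. Hence $\|R_gh-h\|\le d_G(g,e)N(h)$, which gives \eqref{eq:holder}. Integrating along $\tau\mapsto\exp(\tau w)$ in the same way gives $\omega(t)\le t\|wf\|$, where $w$ acts as a left-invariant vector field. So \eqref{eq:core} applies and yields the claim.
\end{proof}

We now prove Theorem \ref{thm:core}. For real $t>0$, define
\[
\mathcal C_t\coloneqq\operatorname{conv}\{T_uf:u\in\T\cap[0,t]\},\qquad m(t)\coloneqq\inf_{h\in\mathcal C_t}N(h)^q.
\]
The function $m$ is nonincreasing with values in $[0,N(f)^q]$, and $\|f-h\|\le\omega(t)$ for every $h\in\mathcal C_t$. Let $M\ge2$ be an integer, to be chosen in Step 3.

\subsection{Step 1: The drop in energy controls second differences}
Let $u\in\T\cap[0,t]$, $j\in\{0,\dots,M-1\}$ and $h\in\mathcal C_{t/M}$. Since $t/M+ju\le Mt$, both $h$ and $T_{ju}h$ lie in $\mathcal C_{Mt}$, and so does their midpoint. As $N(T_{ju}h)=N(h)$, inequality \eqref{eq:convex} for the vectors $\frac12(T_{ju}h+h)$ and $\frac12(T_{ju}h-h)$ gives
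\[
m(Mt)+\frac{N(\Delta_{ju}h)^q}{(2K)^q}\le N(h)^q.
\]
Applying \eqref{eq:holder} to $\Delta_{ju}h$, we obtain
\[
\|\Delta_u\Delta_{ju}f\|\le4\|f-h\|+\|\Delta_u\Delta_{ju}h\|\le4\omega(t/M)+2Kt^{1/\rho}\big(N(h)^q-m(Mt)\big)^{1/q}.
\]
Taking the infimum over $h$ yields
\begin{equation}\label{eq:second}
\|\Delta_u\Delta_{ju}f\|\le4\omega(t/M)+2Kt^{1/\rho}\big(m(t/M)-m(Mt)\big)^{1/q}.
\end{equation}

\subsection{Step 2: From second differences to first differences}
The telescoping identity $\Delta_{Mu}=\sum_{j=0}^{M-1}\Delta_uT_{ju}$ can be rewritten as
\[
\Delta_u=\frac1M\Delta_{Mu}-\frac1M\sum_{j=0}^{M-1}\Delta_u\Delta_{ju}.
\]
Apply this to $f$, use \eqref{eq:second}, and take the supremum over $u\in\T\cap[0,t]$. The result is
\begin{equation}\label{eq:recursion}
\omega(t)\le\frac{\omega(Mt)}{M}+4\omega(t/M)+2Kt^{1/\rho}\big(m(t/M)-m(Mt)\big)^{1/q}.
\end{equation}

\subsection{Step 3: Integration over scales}
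For all $0<a<b$,
\[
\int_a^b\big(m(t/M)-m(Mt)\big)\frac{dt}{t}=\int_{a/M}^{aM}m(t)\frac{dt}{t}-\int_{b/M}^{bM}m(t)\frac{dt}{t}\le2(\log M)N(f)^q.
\]
Divide \eqref{eq:recursion} by $t^{1/\rho}$ and take norms in $L^q((0,\infty),dt/t)$. Since $dt/t$ is dilation invariant,
\[
W\le\left(M^{(1/\rho)-1}+4M^{-1/\rho}\right)W+2K(2\log M)^{1/q}N(f).
\]
Put $\kappa=\rho+\frac1{\rho-1}$ and $M=\lceil10^\kappa\rceil$. As $\kappa\ge\max\{\rho,\frac{\rho}{\rho-1}\}$, the coefficient of $W$ on the right is at most $\frac1{10}+\frac4{10}=\frac12$. Moreover $W<\infty$, because $\omega\le2\|f\|$, $\omega(t)=O(t)$ near $0$, and $0<1/\rho<1$. Since $2\log M\le5\kappa$, we conclude that
\[
W\le4K(5\kappa)^{1/q}N(f)\le9\kappa^{1/q}K\,N(f).
\]
This proves Theorem \ref{thm:core}.\qed

\section{Proof of Theorem \ref{thm:discrete}: finite differences}\label{sec:discrete}

\subsection{A global inequality}
Theorem \ref{thm:core} applies just as well to a gradient made of finitely many differences. The set $\Sigma$ below need not generate the ambient group. For this reason we need not pass to a subgroup or a quotient, and the same lemma serves for Lie groups.

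\begin{lemma}\label{lem:global}
Let $H$ be a locally compact group with right-invariant Haar measure, and let $\Sigma\subset H$ be finite. Suppose that $v\in H$ commutes with every element of $\Sigma$, and that for every $k\in\N$ the power $v^k$ is a product of at most $Ck^{1/s}$ elements of $\Sigma$, where $s\ge2$. Then for $p\in(1,q]$ and $F\in Y\coloneqq L^p(H;X)$,
\begin{equation}\label{eq:global}
\left(\sum_{k=1}^\infty\frac{\|R_{v^k}F-F\|_Y^q}{k^{1+q/s}}\right)^{1/q}\lesssim Cs^{1/q}K_q(Y)\left(\sum_{a\in\Sigma}\|R_aF-F\|_Y^q\right)^{1/q}.
\end{equation}
\end{lemma}

\begin{proof}
Use Theorem \ref{thm:core} with $\T=\Z$, $\rho=s$, $(E,\|\cdot\|)=Y$, $T_k=R_{v^k}$, $f=F$, and
\[
N(h)=C\left(\sum_{a\in\Sigma}\|R_ah-h\|_Y^q\right)^{1/q}.
\]
The isometry $T_k$ commutes with each $R_a$, so it preserves $N$. Summing \eqref{eq:uc} for $Y$ over $\Sigma$ gives \eqref{eq:convex} with $K=K_q(Y)$. The function $g\mapsto\|R_gh-h\|_Y$ is subadditive on $H$, which gives \eqref{eq:holder}. Finally, for $t\in[k,k+1]$ we have $\omega(t)\ge\|R_{v^k}F-F\|_Y$ and $t\le2k$. So the left-hand side of \eqref{eq:global} is at most $2W$.
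\end{proof}

\subsection{Choosing the vertical element}
We use the following classical facts, which are also the group-theoretic input of \cite{Ryoo}. Here $\gamma_s(\cdot)$ is the $s$-th term of the lower central series.
\begin{enumerate}
\item[(F1)] A finitely generated group of polynomial growth has a torsion-free nilpotent subgroup of finite index \cite{Gro}; see also \cite{DK}. The inclusion of a finite index subgroup is bilipschitz for the word distances.
\item[(F2)] Let $\Lambda$ be nilpotent of step $s$. Suppose that it is either finitely generated and torsion-free with a word distance $d$, or a simply connected Lie group with a left-invariant Riemannian distance $d$. If $e\ne v\in\gamma_s(\Lambda)$, then $d(v^k,e)\asymp_{\Lambda,v}k^{1/s}$ for $k\in\N$ \cite{Gui,Osi}.
\item[(F3)] For $\Lambda$ as in (F2), there is $\delta\ge 0$ such that $B_r$ has Haar measure $\asymp_\Lambda r^\delta$ for $r\ge1$ \cite{Bas,Gui}.
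\end{enumerate}

\begin{lemma}\label{lem:groups}
Let $(H,d)$ be the group $(G,d_G)$ of Theorem \ref{thm:lie} or the group $(\Gamma,d_W)$ of Theorem \ref{thm:fg}, and let $\mu$ be its bi-invariant Haar measure. There are $\Sigma$, $v$ and integers $s\ge2$, $C\ge1$ that satisfy the hypotheses of Lemma \ref{lem:global}, and such that
\begin{equation}\label{eq:geometry}
C^{-1}k^{1/s}\le d(v^k,e)\le Ck^{1/s}\quad(k\in\N),\qquad\mu(B_{2r})\le C\mu(B_r)\quad(r\ge1).
\end{equation}
\end{lemma}

\begin{proof}
If $H=\Gamma$, let $\Lambda$ be the subgroup given by (F1). It is finitely generated and nonabelian, so it has step $s\ge2$. Choose $e\neq v\in\gamma_s(\Lambda)$.

If $H=G$, let $s\ge2$ be its step. Choose $a_1,\dots,a_s\in G$ with $v\coloneqq[a_1,[a_2,\dots,[a_{s-1},a_s]\cdots]]\ne e$, and let $\Lambda$ be the abstract group that they generate. It is torsion-free and nilpotent of step $s$, and $v\in\gamma_s(\Lambda)\subset\gamma_s(G)$.

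In both cases, let $\Sigma$ be a finite symmetric generating set of $\Lambda$. Then $v$ is central in $\Lambda$, and (F2) for $\Lambda$ gives the bound on the word length of $v^k$. The estimates \eqref{eq:geometry} follow from (F2) and (F3), applied to $G$ when $H=G$, and applied to $\Lambda$ and combined with (F1) when $H=\Gamma$.
\end{proof}

\subsection{Localization}
The first half of the next proof is Kleiner's local Poincar\'e inequality \cite{Kle}, in the form used in \cite{LN}.

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Take $\Sigma,v,s,C$ from Lemma \ref{lem:groups}, and put $r=(C+2)n$, $c=3(C+2)$ and
\[
\mathcal E\coloneqq\Bigg(\sum_{x\in B_{3r}}\sum_{a\in S}\|f(xa)-f(x)\|_X^p\Bigg)^{1/p}.
\]
After subtracting a constant from $f$, we may assume that $\sum_{x\in B_r}f(x)=0$. Each $z\in B_{2r}$ is a product of at most $2r$ generators, so $\|R_zf-f\|_{\ell^p(B_r;X)}\le2r\mathcal E$ by the triangle inequality. Jensen's inequality and \eqref{eq:geometry} then give
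\[
\sum_{x\in B_r}\|f(x)\|_X^p\le\frac1{|B_r|}\sum_{z\in B_{2r}}\sum_{x\in B_r}\|f(xz)-f(x)\|_X^p\le C(2r\mathcal E)^p.
\]

Let $\xi(x)=\min\{1,(C+2-d_W(x,e)/n)_+\}$ and $F=\xi f$. For $a\in S$, the difference $F(xa)-F(x)$ vanishes outside $B_r$, and
\[
\|F(xa)-F(x)\|_X\le\|f(xa)-f(x)\|_X+\frac{\|f(x)\|_X}{n}.
\]
Hence $\|R_aF-F\|_{\ell^p(\Gamma;X)}\lesssim_\Gamma\mathcal E$ for $a\in S$, and by subadditivity also for $a\in\Sigma$. If $x\in B_n$ and $k\le n^s$, then $x$ and $xv^k$ lie in $B_{(C+1)n}$, where $F=f$. The theorem now follows from \eqref{eq:global}, since $K_q(\ell^p(\Gamma;X))\le2K_{p,q}(X)$ by Lemma \ref{lem:bochner}.
\end{proof}

\section{Proof of Theorems \ref{thm:lie} and \ref{thm:fg}: distortion of balls}\label{sec:distortion}

\begin{proof}[Proof of Theorems \ref{thm:lie} and \ref{thm:fg}]
Let $H,d,\mu,\Sigma,v,s,C$ be as in Lemma \ref{lem:groups}. Since $c_X(B_r)\ge1$ and $K_q(X)\ge1$, we may assume that $r\ge(4C)^2$. Suppose that $f:B_r\to X$ satisfies $f(e)=0$ and
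\[
d(x,y)\le\|f(x)-f(y)\|_X\le Dd(x,y),\qquad x,y\in B_r.
\]
Let $\xi(x)=\min\{1,(3-4d(x,e)/r)_+\}$, and let $F=\xi f$, extended by zero to $H$. Then $F=f$ on $B_{r/2}$ and $F=0$ outside $B_{3r/4}$. Also $F$ is $4D$-Lipschitz, because $\xi$ is $(4/r)$-Lipschitz and $\|f\|_X\le3rD/4$ on $B_{3r/4}$.

We apply Lemma \ref{lem:global} with $Y=L^q(H;X)$. Integrating \eqref{eq:uc} shows that $K_q(Y)\le K_q(X)$. For $a\in\Sigma$, the function $R_aF-F$ is bounded by $4Dd(a,e)$ and vanishes outside $B_r\cup B_ra^{-1}$. So the right-hand side of \eqref{eq:global} is $\lesssim_HK_q(X)D\mu(B_r)^{1/q}$.

If $x\in B_{r/4}$ and $k\le(r/4C)^s$, then $x$ and $xv^k$ lie in $B_{r/2}$, and so $\|F(xv^k)-F(x)\|_X\ge k^{1/s}/C$. The left-hand side of \eqref{eq:global} is therefore at least
\[
\frac1C\Bigg(\mu(B_{r/4})\sum_{1\le k\le(r/4C)^s}\frac1k\Bigg)^{1/q}\ge\frac1C\left(\mu(B_{r/4})\,s\log\frac r{4C}\right)^{1/q}\ge\frac1C\big(\mu(B_{r/4})\log r\big)^{1/q}.
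\]
As $\mu(B_r)\le C^2\mu(B_{r/4})$, we conclude that $D\gtrsim_H(\log r)^{1/q}/K_q(X)$.
\end{proof}

\begin{remark}\upshape
The constant in Theorem \ref{thm:lie} can be made explicit. Suppose that $\mu(B_{2r})\le A\mu(B_r)$ for all $r>0$, and that a central $w\in\mathfrak g$ satisfies $c_1k^{1/s}\le d_G(\exp(kw),e)\le k^{1/s}$ for $k\in\N$, where $s\ge2$. Then
\[
c_X(B_r)\gtrsim\frac{c_1}{\sqrt{\dim\mathfrak g}\,A^{2/q}}\cdot\frac{(\log r)^{1/q}}{K_q(X)},\qquad r\ge2,
\]
which removes a factor $s^{1-1/q}$ from the denominator in \cite[Theorem 17(1)]{Ryoo}.

To see this, assume $r\ge16$ and take $F$ as above. Let $F_j(x)=\int_G\eta_j(y)F(y^{-1}x)\,d\mu(y)$, where $\eta_j\ge0$ is smooth, has integral $1$, and is supported in $B_{1/j}$. The functions $F_j$ are smooth, $4D$-Lipschitz, and supported in $B_r$ for $j\ge1$, and they converge to $F$ in $L^q(G;X)$. Apply Theorem \ref{thm:core} to $F_j$ with $\T=\Z$, $\rho=s$, and the seminorms and operators from the proof of Theorem \ref{thm:continuous} with $p=q$. Letting $j\to\infty$, we find that the left-hand side of \eqref{eq:global}, for $v=\exp w$, is $\lesssim s^{1/q}K_q(X)D\sqrt{\dim\mathfrak g}\,\mu(B_r)^{1/q}$. As above, it is also at least $c_1(\mu(B_{r/4})\,s\log(r/4))^{1/q}$.
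\end{remark}

\appendix

\section{Uniform convexity of $L^p(\Omega;X)$}

Theorems \ref{thm:discrete} and \ref{thm:continuous} use the following lemma; the proof of Theorems \ref{thm:lie} and \ref{thm:fg} does not. Its qualitative form is due to Figiel \cite{Fig}, and \cite{Ryoo} obtains a quantitative form from \cite{Nao} by duality. We include a direct proof.

\begin{lemma}\label{lem:bochner}
For every measure space $\Omega$ and every $p\in(1,q]$, we have $K_q(L^p(\Omega;X))\le2K_{p,q}(X)$.
\end{lemma}

\begin{proof}
Write $L=K_{p,q}(X)$ and $\|\cdot\|=\|\cdot\|_X$. We first show that
\begin{equation}\label{eq:twopoint}
\left(\|x\|^q+\frac{\|y\|^q}{(2L)^q}\right)^{1/q}\le\left(\frac{\|x+y\|^p+\|x-y\|^p}{2}\right)^{1/p},\qquad x,y\in X.
\end{equation}
Changing the sign of $y$ if necessary, write $\|x\pm y\|=\sigma\pm\tau$ with $0\le\tau\le\sigma$. Note that $\|x\|\le\sigma$. For $1<p\le2$, the classical scalar two-point inequality (see \cite{BCL}) states that
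\[
\left(\frac{(\sigma+\tau)^p+(\sigma-\tau)^p}{2}\right)^{2/p}\ge\sigma^2+(p-1)\tau^2.
\]
For $p>2$, the left-hand side is at least $\sigma^2+\tau^2$. In both cases the right-hand side of \eqref{eq:twopoint} is at least $(\sigma^2+\tau^2/L^2)^{1/2}$. As $q\ge2$, this proves \eqref{eq:twopoint} when $\tau\ge\|y\|/2$.

If $\tau<\|y\|/2$, let $z=\frac{\tau}{\sigma+\tau}(x+y)$, $x'=x-z$ and $y'=y-z$. Then $\|z\|=\tau$ and $\|x'+y'\|=\|x'-y'\|=\sigma-\tau$. Since $\|x\|\le\|x'\|+\tau$ and $\|y\|/2\le\|y'\|$, the triangle inequality in $\ell_q^2$ and \eqref{eq:uc} give
\[
\left(\|x\|^q+\frac{\|y\|^q}{(2L)^q}\right)^{1/q}\le\tau+\left(\|x'\|^q+\frac{\|y'\|^q}{L^q}\right)^{1/q}\le\sigma.
\]
So \eqref{eq:twopoint} holds in this case too.

Now let $g,h\in L^p(\Omega;X)$, and denote the norm of this space by $\|\cdot\|_p$. The triangle inequality for the $\ell^2_{q/p}$-valued integral of $(\|g\|^p,\|h\|^p/(2L)^p)$, followed by \eqref{eq:twopoint}, gives
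\[
\left(\|g\|_p^q+\frac{\|h\|_p^q}{(2L)^q}\right)^{p/q}\le\int_\Omega\left(\|g\|^q+\frac{\|h\|^q}{(2L)^q}\right)^{p/q}\le\frac{\|g+h\|_p^p+\|g-h\|_p^p}{2}.
\]
Raising this to the power $q/p\ge1$ and using the convexity of $t\mapsto t^{q/p}$ completes the proof.
\end{proof}

\end{document}
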